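\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
\textit{On the maximal energy of particle collisions during gravitational collapse of Vaidya spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Summary:} It has been argued that the center-of-mass energy of a front collision in self-similar Vaidya collapse diverges near the conformal Killing horizon. We treat the problem for an arbitrary non-decreasing mass function, without conformal symmetry. For particles coming from outside, the collision energy never exceeds its Schwarzschild supremum at the same value of $M/r$. In particular, the bound $2\sqrt5\,m$ holds outside the apparent horizon of every such spacetime, with or without a naked singularity, and it is sharp. For particles emitted by the singularity the energy does diverge, but only at the singularity itself. We prove this divergence for every naked Vaidya singularity and find all its exponents in the self-similar case. Finally, when a Hayward regular black hole forms at a small accretion rate $\epsilon$, the maximal collision energy in its exterior is of order $\epsilon^{-1/3}$.

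\textbf{Key words}: Gravitational collapse, Particle collisions, Vaidya spacetime, Naked singularity, Regular black hole

\section{Introduction}

Ba\~nados, Silk and West~\cite{bsw} found that two particles can collide with arbitrarily high center-of-mass energy $E_{c.m.}$ near an extremal Kerr black hole. There is no such effect outside a Schwarzschild black hole. As Baushev~\cite{baushev} showed, two particles of mass $m$ falling from rest at infinity have $E_{c.m.}\le 2\sqrt5\,m$ there. This limit can be evaded by a front (head-on) collision with a particle which leaves the white hole region~\cite{gribpavlov}. Such scenarios have recently been classified in~\cite{toporensky}.

Gravitational collapse produces no white hole, but it may produce a naked singularity. Patil, Joshi and Malafarina~\cite{pj,pjm} argued that $E_{c.m.}$ is then unbounded near the Cauchy horizon. One of the mechanisms proposed in~\cite{pj} uses particles which come from far away and narrowly miss the singularity. Vertogradov~\cite{vert} considered the Vaidya spacetime with $M=\mu v$, $\mu<1/16$. He concluded that the front collision of a particle from the singularity with an infalling one has unbounded energy near the conformal Killing horizon. His method needs the conformal symmetry, so it does not apply to other mass functions, and he left the case of a regular black hole open. On the other hand, the blueshift of radial light rays in dust collapse is known to be bounded~\cite{os}. For static regular spacetimes close to extremality, large front collision energies were found in~\cite{pjreg,zasl}.

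In this paper we obtain three results for test particles on geodesics.
\begin{enumerate}
\item For any accretion history, particles coming from outside obey the sharp Schwarzschild bound (Theorem~\ref{t1}). This holds for all masses, energies and angular momenta.
\item Every naked Vaidya singularity gives $E_{c.m.}^2\ge c/v$ as $v\to0$. For $M=\mu v^k$, $k>1$, the growth is exponential in $v^{1-k}$, and for $M=\mu v$ exactly three power laws occur (Theorem~\ref{t2}). This extends the effect of~\cite{vert} to all mass functions and corrects its location: nothing diverges at regular points of the conformal Killing horizon.
\item For a slowly forming Hayward black hole, we find matching upper and lower bounds of order $\epsilon^{-1/3}$ (Theorem~\ref{t3}).
\end{enumerate}

Sec.~2 contains the equations of motion. Sec.~3 deals with particles coming from outside, Sec.~4 with particles from the singularity, and Sec.~5 with the regular black hole. We conclude in Sec.~6.

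We put $G=c=1$ and take the signature $(-,+,+,+)$. Below, $c$ and $C$ denote positive constants which may change from line to line.

\section{Geodesics and the center-of-mass energy}

Consider the line element
\begin{equation}\label{metric}
ds^2=-F(v,r)\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad F_v\le0 ,
\end{equation}
where the subscripts $v$ and $r$ denote partial derivatives. The Vaidya spacetime~\cite{vaidya} corresponds to
\[
F=1-2y,\qquad y=\frac{M(v)}{r}.
\]
We assume that $M\ge0$ is continuous, piecewise $C^1$ and non-decreasing. The last condition is the null energy condition. The apparent horizon is at $y=1/2$.

Let a particle have mass $m\ge0$, momentum $p^i=dx^i/d\lambda=\dot x^i$ and conserved angular momentum $L\ge0$. Define
\[
P=\dot v=p_r,\qquad E=-p_v=FP-\dot r,\qquad Q=2E-FP,\qquad J=L/r .
\]
Here $P$ and $Q$ are minus the products of $p$ with the future null vectors $-\partial_r$ and $2\partial_v+F\partial_r$, so both are non-negative. The condition $p_ip^i=-m^2$ gives
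\begin{equation}\label{shell}
PQ=m^2+J^2,\qquad \dot r=FP-E=\tfrac12(FP-Q).
\end{equation}
The Hamiltonian $\frac12(Fp_r^2+2p_vp_r+L^2/r^2)$ gives
\begin{equation}\label{eom}
\dot E=\tfrac12F_vP^2\le0,\qquad \dot P=\frac{J^2}{r}-\tfrac12F_rP^2 .
\end{equation}
Thus the Kodama energy $E$ never increases (for its evolution in general spherical collapse see~\cite{koga}). Ingoing radial photons have $P\equiv0$ and constant $Q=2E$. All other particles have $P>0$. For them, in Vaidya spacetime,
\begin{equation}\label{vform}
\frac{dr}{dv}=\frac{F-w-n}{2},\qquad \frac{d\ln P}{dv}=\frac{w-y}{r},\qquad
w=\frac{J^2}{P^2},\quad n=\frac{m^2}{P^2}.
\end{equation}

Let two particles collide, and let $\chi$ be the angle between their tangential momenta. From \eqref{metric} and \eqref{shell},
\begin{equation}\label{cm}
E_{c.m.}^2=m_1^2+m_2^2+P_1Q_2+P_2Q_1-2J_1J_2\cos\chi .
\end{equation}
The function $F$ has dropped out. The maximum over $\chi$ is
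\begin{equation}\label{G}
\mathcal G=m_1^2+m_2^2+P_1Q_2+P_2Q_1+2\sqrt{(P_1Q_1-m_1^2)(P_2Q_2-m_2^2)} .
\end{equation}
It is non-decreasing in each of $P_1,P_2,Q_1,Q_2$, and it gives
\begin{equation}\label{crude}
E_{c.m.}^2\le m_1^2+m_2^2+2(P_1Q_2+P_2Q_1).
\end{equation}
Applying \eqref{shell} to the total momentum, we also have $E_{c.m.}^2\le(P_1+P_2)(Q_1+Q_2)$. Since $E=(FP+Q)/2$, it follows that
\begin{equation}\label{static}
E_{c.m.}\le\frac{E_1+E_2}{\sqrt F}\qquad\text{if }F>0 .
\end{equation}

Where $F\ge0$ we have $Q\le2E$. So the main task is to control $P$.

\section{Collisions of particles coming from outside}

Fix $e\ge m$, $e>0$. We call a particle \emph{external with energy at most $e$} if its world line starts from a point where $E\le e$ and
\[
\text{either}\quad M=0,\qquad\text{or}\quad r\ge4M\ \text{ and }\ \dot r\le0 .
\]
This class contains all particles which fall from infinity with energy $e$. It also contains all particles of energy $e$ in the flat region before the collapse, however close to the future singularity they pass.

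We compare such a particle with the critical Schwarzschild orbit. Define $a\in[1/2,1/\sqrt3]$ and $\ell>0$ by
\begin{equation}\label{param}
m=\ell a\sqrt{1-3a^2},\qquad e=\ell a(1-2a^2).
\end{equation}
The ratio $m^2/e^2=(1-3a^2)/(1-2a^2)^2$ decreases from $1$ to $0$ on this interval. Hence $a$ and $\ell$ are unique and depend continuously on $e$. Expanding both sides, one checks that
\begin{equation}\label{cubic}
e^2-(1-2y)(m^2+\ell^2y^2)=\ell^2u^2(a^2-y)^2,\qquad u=\sqrt{2y+4a^2-1}.
\end{equation}
So in Schwarzschild spacetime $\ell M$ is the critical angular momentum for capture, and $y=a^2$ is the unstable circular orbit. One has $\ell=4m$ for $e=m$, and $\ell=3\sqrt3\,e$ for photons. Put
\begin{equation}\label{Phi}
\Phi_e(y)=\frac\ell2\left(u+\frac{1-2a^2}{u+2a}\right),\qquad y\ge0 .
\end{equation}
This is the value of $P$ on the critical orbit, taken outgoing for $y<a^2$ and ingoing for $y>a^2$.

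\begin{theorem}\label{t1}
Consider any Vaidya spacetime with non-decreasing $M$, and two external particles with masses $m_i$ and energies at most $e_i$.

(a) Each of them satisfies $E\le e_i$ and $P\le\Phi_{e_i}(M/r)$ along its whole subsequent world line.

(b) At any event with $M>0$, their $E_{c.m.}$ does not exceed the supremum of $E_{c.m.}$ in Schwarzschild spacetime, at the same $M/r$, for particles of masses $m_i$ falling from infinity with energies $e_i$.

(c) On and outside the apparent horizon,
\begin{equation}\label{main}
E_{c.m.}^2\le S=(e_1+e_2)\left(\frac{m_1^2}{e_1}+\frac{m_2^2}{e_2}\right)
+\frac{(e_2\ell_1+e_1\ell_2)^2}{4e_1e_2}.
\end{equation}

(d) If $M(v)\to M_\infty\in(0,\infty)$ as $v\to\infty$, then $S$ is the exact supremum of $E_{c.m.}^2$ for such particles outside the event horizon.
\end{theorem}

For $e_i=m_i=m$ the bound \eqref{main} is $E_{c.m.}\le2\sqrt5\,m$. For two photons it is $E_{c.m.}^2\le27e_1e_2$.

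\begin{proof}
We first list the properties of $\Phi=\Phi_e$. Since $F=4a^2-u^2$, formula \eqref{Phi} gives
\begin{equation}\label{branch}
F\Phi-e=\ell u(a^2-y).
\end{equation}
Square this and use \eqref{cubic}. For $F\ne0$, and by continuity for $F=0$, we get
\begin{equation}\label{quad}
F\Phi^2-2e\Phi+m^2+\ell^2y^2=0 .
\end{equation}
In particular $\Phi(0)=e+\sqrt{e^2-m^2}$. If $e>m$, then $a>1/2$ and $\Phi$ is smooth on $[0,\infty)$. The inequalities $0<1-2a^2<1\le(u+2a)^2$ give $0<d\Phi/du<\ell/2$. Together with $du/dy=1/u$ and $y\le u^2/2$, this yields
\begin{equation}\label{mono}
\Phi'>0,\qquad y\Phi'\le\frac{\ell u}{4}\le\frac\Phi2 ,
\end{equation}
where the prime means $d/dy$.

(a) The bound on $E$ follows from \eqref{eom}. Take any $e>e_i$, so that $e>m$ and $E<e$. We show that $P<\Phi(y)$, where $\Phi=\Phi_e$.

While $M=0$, we have $P\le E+\sqrt{E^2-m^2}<\Phi(0)$. At a point with $r\ge4M$ and $\dot r\le0$, we have $y\le1/4\le a^2$, and \eqref{branch} gives $FP\le E<e\le F\Phi$. So the inequality holds initially.

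Suppose that there is a first moment at which $P=\Phi(y)$. The left derivative of $P-\Phi(y)$ is non-negative there. By \eqref{eom} and $r\dot y=M_vP-y\dot r$,
\[
r\frac{d}{d\lambda}\bigl[P-\Phi(y)\bigr]=J^2-yP^2+y\Phi'\dot r-\Phi'M_vP .
\]
Substitute $J^2=2EP-FP^2-m^2$, $\dot r=FP-E$ and $P=\Phi$. The sum of the first three terms becomes an affine function of $E$ with slope $2\Phi-y\Phi'$. By \eqref{quad}, its value at $E=e$ is
\[
\ell^2y^2-y\Phi^2+y\Phi'(F\Phi-e).
\]
This vanishes, because it is $y/2$ times the $y$-derivative of \eqref{quad}. Therefore
\begin{equation}\label{barrier}
r\frac{d}{d\lambda}\bigl[P-\Phi(y)\bigr]=-(e-E)(2\Phi-y\Phi')-M_v\Phi\Phi'<0
\end{equation}
by \eqref{mono}, which is a contradiction. Letting $e\to e_i$ proves (a).

(b) For each particle keep $P$ and raise $Q$ to $2e_i-FP$. This does not decrease $\mathcal G$. Dropping the index, the new data describe a Schwarzschild geodesic with energy $e$ and
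\[
\dot r=FP-e,\qquad J^2=2eP-FP^2-m^2 .
\]
As a function of $P$, this $J^2$ increases on the ingoing branch $FP<e$ and decreases on the outgoing one. At $P=\Phi$ it equals $\ell^2y^2$. Now use $P\le\Phi$ and \eqref{branch}.

If $y>a^2$, the geodesic is ingoing and $L\le\ell M$, so it has passed over the potential barrier. If $y\le a^2$, it lies outside the barrier, and it is either ingoing, or outgoing with $L\ge\ell M$, that is, reflected. In each case it comes from infinity, or it is a limit of such geodesics when $L=\ell M$. Choosing $\chi=\pi$ realizes the value $\mathcal G$.

(c) For $y\le1/2$ we have $Q_i\le2e_i$. By (a), \eqref{mono} and \eqref{quad},
\[
P_i\le\Phi_{e_i}(1/2)=\frac{m_i^2+\ell_i^2/4}{2e_i}.
\]
Inserting these values into \eqref{G} gives $S$.

(d) In the Schwarzschild spacetime of mass $M_\infty$, take two ingoing geodesics with opposite angular momenta of size slightly below $\ell_iM_\infty$. Take their energies below $e_i$, but so close to $e_i$ that there are no turning points in $2M_\infty\le r\le5M_\infty$. If they meet at a radius $r_c$ slightly above $2M_\infty$, then $E_{c.m.}^2$ is as close to $S$ as we wish.

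Prescribe the same $P_i$ and angular momenta at the event $(v_c,r_c)$ of the Vaidya spacetime. By \eqref{cm}, $E_{c.m.}$ is unchanged. The equations \eqref{vform} contain $M$ but not $M_v$. So as $v_c\to\infty$ their solutions converge to the Schwarzschild ones on any past interval of fixed length. For large $v_c$, both particles therefore come from $r>4M_\infty$ with $\dot r<0$ and $E<e_i$. The collision is outside the event horizon because $r_c>2M_\infty$.
\end{proof}

The same proof applies to a geodesic of any origin. Take any regular point on it. Since $\Phi_e(y)\to\infty$ as $e\to\infty$, we can choose $e$ with $E<e$ and $P<\Phi_e(y)$ at that point. Then \eqref{barrier} preserves these inequalities, and \eqref{main} holds from then on. Hence, along a given geodesic, the energy of exterior collisions with external particles of bounded energy can diverge only towards its past end.

\section{The front collision near the naked singularity}

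In this section $M=0$ for $v\le0$ and $M>0$ for $v>0$. A geodesic \emph{originates at the singularity} if $r\to0$ as $v\to0^+$. The singularity is naked if some outgoing radial light ray $r=\rho(v)$ does so. By \eqref{vform}, $\rho\le v/2$.

Such a ray exists, for example, if $M\le v/16$ for small $v$ (cf.~\cite{kuroda,dj}). Indeed, the rays starting from $v=0$, $r>0$ then stay above the line $r=v/4$, and $\rho$ is their lower limit.

Any causal geodesic which originates at the singularity has $F>0$ for small $v$. To see this, note that the condition $F\le0$ is preserved to the future, since there $r$ cannot increase and $M$ cannot decrease. If it held at arbitrarily small $v$, then $r$ would be non-increasing throughout and could not start from zero.

The second particle is provided by the following lemma.

\begin{lemma}\label{probe}
For any $m_2$ and $e_2$, every event $(v_c,r_c)$ with $v_c,r_c>0$ is reached by an ingoing radial external particle with initial energy $e_2$ and with $Q_2\ge e_2$.
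\end{lemma}

\begin{proof}
For $m_2=0$ take the ray $v=v_c$. For $m_2>0$ start at $v=0$, $r=r_{in}>r_c$, with $P=e_2-\sqrt{e_2^2-m_2^2}\le m_2$. By \eqref{vform}, $P$ decreases. So $Q=m_2^2/P\ge e_2$, $n\ge1$ and $dr/dv\le-M/r<0$ for $v>0$. While $r\ge r_c$ and $v\le v_c$, the speed $|dr/dv|$ is bounded independently of $r_{in}$. The time of arrival at $r_c$ is thus continuous in $r_{in}$, tends to $0$ as $r_{in}\to r_c$, and exceeds $v_c$ for large $r_{in}$. For some $r_{in}$ it equals $v_c$.
\end{proof}

For $M=\mu v$ with $0<\mu<1/16$, put
\[
x=\frac rv,\qquad f(x)=1-2x-\frac{2\mu}{x},
\]
\[
x_\pm=\frac{1\pm\sqrt{1-16\mu}}{4},\qquad x_{ph}=\frac{1-\sqrt{1-12\mu}}{2}.
\]
The zeros $x_\pm$ of $f$ are the conformal Killing horizons~\cite{nielsen}, and $x_+x_-=\mu$. The outer one is the Cauchy horizon. The surface $x=x_{ph}$ is the photon sphere~\cite{sp}.

\begin{theorem}\label{t2}
Let particle 1 originate at the singularity and collide at the time $v$ with the particle of Lemma~\ref{probe}. Then the following holds as $v\to0$.

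(a) Let $M$ be any mass function with a naked singularity. Take $v_0>0$ and $0<r_0<\rho(v_0)$. Every radial geodesic through $(v_0,r_0)$ whose value $P_0$ there satisfies
\[
d:=\rho(v_0)-r_0-\frac{m_1^2v_0}{2P_0^2}>0
\]
originates at the singularity, and for it $E_{c.m.}^2\ge2e_2P_0d/v$.

(b) If $M=\mu v^k$ with $k>1$, these geodesics satisfy $r/2M\to1$ and
\[
\ln E_{c.m.}^2\sim\frac{v^{1-k}}{4\mu(k-1)} .
\]

(c) If $M=\mu v$ with $0<\mu<1/16$, every causal geodesic which originates at the singularity satisfies $x\to x_*$ and $cv^{-\gamma}\le E_{c.m.}^2\le Cv^{-\gamma}$, with one of three possibilities:
\[
\begin{array}{lll}
x_*=x_+, & \gamma=x_-/x_+ & (\text{only for }L=0),\\[2pt]
x_*=x_{ph}, & \gamma=1 & (\text{only for }L\ne0),\\[2pt]
x_*=x_-, & \gamma=x_+/x_- . &
\end{array}
\]
All three occur for every $m_1\ge0$, and the last occurs for an open set of initial data.
\end{theorem}

\begin{proof}
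By \eqref{cm} and Lemma~\ref{probe}, $E_{c.m.}^2\ge e_2P_1$. Suppose that $w+n=Q_1/P_1$ stays bounded and $P_1\to\infty$. Then \eqref{crude} and Theorem~\ref{t1}(a) give $E_{c.m.}^2\le CP_1$ for small $v$. So it suffices to study $P=P_1$, with $m=m_1$.

(a) Follow the geodesic to the past, and put
\[
D=\rho-r,\qquad I(v)=\exp\int_v^{v_0}\frac{M}{r\rho}\,dv' .
\]
From \eqref{vform} with $w=0$,
\[
\frac{dD}{dv}=\frac{M}{r\rho}D+\frac n2,\qquad \frac{d(DI)}{dv}=\frac{nI}{2}.
\]
As long as $D>0$,
\[
P=P_0\exp\int_v^{v_0}\frac{M}{r^2}\,dv'\ge P_0I .
\]
Since $I\ge1$, we get $nI\le m^2/P_0^2$, and hence $DI\ge d$. So $D$ never vanishes.

Also, $dr/dv<0$ wherever $r<2M$, so $r\ge\min\{r_0,2M(v)\}$ on $[v,v_0]$. The solution therefore exists on all of $(0,v_0]$, with $0<r<\rho\le v/2$. Finally, $P\ge P_0d/D\ge2P_0d/v$.

(b) By (a), $P\to\infty$ and $n\to0$. With $x=r/v$,
\[
v\frac{dx}{dv}=\frac12-x-y-\frac n2,\qquad xy=\mu v^{k-1}.
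\]
The integral $\int_0M r^{-2}dv=\mu\int_0v^{k-2}x^{-2}dv$ diverges, so $\liminf x=0$. For any fixed $\delta\le1/8$ and small $v$, we have $dx/dv>0$ at $x=\delta$. Going to the past, $x$ thus cannot rise through $\delta$. Hence $x\to0$.

Define $\tau$ by $d\tau=-dv/M$, so that $\tau\to\infty$ as $v\to0$. Then
\[
\frac{dy}{d\tau}=\frac{y^2}{2}\,(1-2y-n-2kx).
\]
Since $0<y<1/2$ and $n+2kx\to0$, this forces $y\to1/2$. Consequently
\[
\ln\frac{P}{P_0}=\int_v^{v_0}\frac{y^2}{M}\,dv'\sim\frac{v^{1-k}}{4\mu(k-1)} .
\]

(c) With $t=\ln v$ and $y=\mu/x$, the equations \eqref{vform} become autonomous:
\begin{equation}\label{sys}
\frac{dx}{dt}=\frac{f-w-n}{2},\qquad
\frac{dw}{dt}=\frac wx\,(4y-1-w+n),\qquad
\frac{dn}{dt}=\frac{2n}{x}\,(y-w).
\end{equation}
We study the limit $t\to-\infty$. If $x>x_+$ at some moment, then $x$ grows without bound to the past, which contradicts $r\le v/2$. If $x<x_-$, then $x$ increases to the past. Thus $c\le x\le x_+$.

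Let $L=0$. Then $w=0$ and $n$ decays exponentially as $t\to-\infty$. The scalar equation $dx/dt=f(x)/2+o(1)$ shows that $x$ tends to $x_+$ or to $x_-$.

Let $L\ne0$. Then $n=w\,m^2r^2/L^2$, so $d\ln w/dt\le C-cw$ for small $v$. If $w$ exceeded $2C/c$, it would blow up at a finite earlier $t$, which is impossible. Hence $w$ is bounded and $n=O(e^{2t})$. So $(x,w)$ is a bounded solution of an asymptotically autonomous planar system, whose limit system is \eqref{sys} with $n=0$.

In $x>0$, $w\ge0$ the limit system has three equilibria. At $(x_\pm,0)$ the eigenvalues are $f'(x_\pm)/2$ and $f'(x_\pm)$. So $(x_-,0)$ is a source and $(x_+,0)$ is a sink. The third equilibrium solves $w=f=4y-1$, that is, $x^2-x+3\mu=0$. It lies at $x=x_{ph}$, with $w=w_{ph}>0$. Its Jacobian determinant is $-w^2/x^2-2\mu w/x^3<0$, so it is a saddle.

We use Thieme's form of the Poincar\'e--Bendixson theorem~\cite{thieme}. If the limit system has finitely many equilibria, the limit set of a bounded solution is one equilibrium, or contains a periodic orbit, or contains a cyclic chain of equilibria joined by orbits. A cyclic chain cannot contain a source or a sink, so here it would be a loop of the saddle. Such a loop, or a periodic orbit, lies in $w>0$ and must surround an equilibrium other than a saddle. There is none. Hence the solution converges to an equilibrium. This cannot be $(x_+,0)$, because near that point $w$ grows to the past.

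In all cases the equilibrium is hyperbolic and $n$ is exponentially small, so the convergence is exponential in $t$. Integrating $d\ln P/dt=(w-y)/x$, we obtain $P\sim Cv^{-\gamma}$, where $\gamma$ is the value of $(y-w)/x$ at the equilibrium. At $x_\pm$ it is $\mu/x_\pm^2=x_\mp/x_\pm$. At $x_{ph}$ it is $(x-3\mu)/x^2=1$.

It remains to show existence. In the full system \eqref{sys} each equilibrium has the additional eigenvalue $2\gamma>0$, transverse to the invariant plane $n=0$. So each unstable manifold contains orbits with $n>0$, which describe massive particles. The equilibria themselves describe photons. The point $(x_-,0,0)$ is a source, which gives the open set.
\end{proof}

The power $1/v$ in (a) cannot be raised for all mass functions, since the largest exponent in (c) tends to $1$ as $\mu\to1/16$. For radial light rays, the powers in (c) also follow from the known explicit solutions~\cite{hwe,dj}. A related analysis of null geodesics in self-similar dust collapse is given in~\cite{osz}.

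Let us compare with~\cite{vert}. On the conformal Killing horizons $F=2x_\pm>0$. By \eqref{eom} and \eqref{static}, any two geodesics colliding there have
\begin{equation}\label{ckh}
E_{c.m.}\le\frac{E_1^{0}+E_2^{0}}{\sqrt{2x_\pm}},
\end{equation}
where $E_i^{0}$ are their energies at any earlier regular points. On the Cauchy horizon this is less than $\sqrt2\,(E_1^0+E_2^0)$. In particular, the mechanism of~\cite{pj} based on particles which narrowly miss the singularity does not work in Vaidya spacetime. The same argument applies to the self-similar generalized Vaidya metrics mentioned in~\cite{vert}, as long as $F_v\le0$, since their conformal Killing horizons also satisfy $F=2r/v$.

The origin of the discrepancy is as follows. The homothetic energy used in~\cite{vert} is, up to a constant factor, $\mathcal E=vE-rP$. By \eqref{shell},
\[
\mathcal E=\tfrac v2(fP+Q),\qquad v^2\dot x=\tfrac v2(fP-Q).
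\]
The divergence in~\cite{vert} comes from assuming $v^2\dot x\to+\mathcal E>0$ as $f\to0$ for the outgoing particle. This requires $vP\to\infty$. At a regular point of the horizon one has instead $v^2\dot x=-\mathcal E$, in agreement with kinematic censorship~\cite{pz}. The assumed limit is attained as $v\to0$, by those geodesics of the third family in Theorem~\ref{t2}(c) which have positive limiting $\mathcal E$. They are tangent to the inner conformal Killing horizon at the singularity, and the effect of~\cite{vert} survives in this sense.

\section{The front collision during the formation of a regular black hole}

Consider the Hayward metric~\cite{hayward}, with the core length as the unit of length:
\begin{equation}\label{hay}
F=1-\frac{2Mr^2}{r^3+2M},\qquad M=\mathcal M(\epsilon v).
\end{equation}
It has $\partial F/\partial M=-2r^5/(r^3+2M)^2$, so Sec.~2 applies when $M$ is non-decreasing. At the extremal mass $M_*=3\sqrt3/4$,
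\begin{equation}\label{ext}
F=\frac{(r-r_*)^2(r+r_*/2)}{r^3+2M_*},\qquad r_*=\sqrt3 .
\end{equation}
Let $\mathcal M$ be a fixed positive, bounded, non-decreasing $C^1$ function with $\mathcal M(0)=M_*$ and $\mathcal M'(0)>0$. The accretion rate at $v=0$ is then proportional to $\epsilon$. For $v<0$ there is no apparent horizon. For $v>0$ there are two, and the outer one $r_+(v)$ is non-decreasing. By the exterior we mean all events with $v\le0$ or $r\ge r_+(v)$. We do not consider the inner horizon, near which outgoing rays are known to accumulate~\cite{fz}.

\begin{theorem}\label{t3}
There are constants $c,C>0$, depending only on $\mathcal M$, such that the following holds for small $\epsilon$. Any two particles falling from infinity with energies $e_1,e_2$ and colliding in the exterior have
\[
E_{c.m.}^2\le m_1^2+m_2^2+Ce_1e_2\,\epsilon^{-2/3}.
\]
There are two radial photons from infinity, with energies $e_1,e_2$, whose front collision takes place outside the event horizon and has
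\[
E_{c.m.}^2\ge c\,e_1e_2\,\epsilon^{-2/3}.
\]
\end{theorem}

\begin{proof}
Put $\eta=\epsilon^{1/3}$, so that $|v|=1/\eta$ corresponds to $\epsilon|v|=\eta^2$. All estimates of $F$ below follow from \eqref{ext}, from Taylor expansion at $(M_*,r_*)$, and from the monotonicity of $F$ in $v$.

\emph{Upper bound.} By \eqref{shell} and \eqref{eom}, a particle with $E\le e$ satisfies
\begin{equation}\label{ineq}
FP\le2e,\qquad \frac{dP}{dv}\le\frac1r\Bigl[2e-\bigl(F+\tfrac12rF_r\bigr)P\Bigr].
\end{equation}
We consider three intervals of time.

For $v\le-1/\eta$ we have $F\ge c_1\eta^2$ at all radii, with some $c_1>0$. Hence $P\le P_*=2e/(c_1\eta^2)$.

For $|v|\le1/\eta$ we have $F\ge c\min\{(r-r_*)^2,1\}-C\eta^2$. If $P>P_*$, then $F<c_1\eta^2$. This gives $|r-r_*|\le C\eta$, and so $|F|+|F_r|\le C\eta$. Then \eqref{ineq} yields $dP/dv\le C\eta P$. The interval has length $2/\eta$, so $P\le CP_*$ throughout it.

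For $v\ge1/\eta$ we have $r_+\ge r_*+c\eta$. A particle which is in the exterior at such a time has been there since $v=1/\eta$, because $r$ decreases just inside $r_+$. With $y=(1-F)/2\in[0,1/2]$, a direct calculation from \eqref{hay} gives
\[
F+\tfrac12rF_r=1-y-\frac{6y^2}{r^2}\ge\frac12\Bigl(1-\frac3{r^2}\Bigr)\ge c\eta .
\]
So $P$ decreases whenever it exceeds $2e/(c\eta)$.

Thus $P\le Ce\eta^{-2}$ and $Q\le2e$ in the whole exterior, and \eqref{crude} gives the upper bound.

\emph{Lower bound.} Fix $R>2\sup\mathcal M$ and $A\ge1$. For small $\eta$,
\[
F\ge c\bigl[(r-r_*)^2+A\eta^2\bigr]\qquad\text{for } v\le-A/\eta,\ r\le R,
\]
with $c$ independent of $A$. An outgoing radial ray crosses this range of radii in a time $\int2\,dr/F\le2\pi/(c\sqrt A\,\eta)$. Choose $A$ so large that this is less than $A/\eta$.

Let photon 1 be the outgoing radial ray through the event $(-2A/\eta,r_*)$. It reaches $R$ before $v=-A/\eta$ and then escapes, since $F\ge1-2M/r$. So the event is outside the event horizon. In the past, the photon left the regular center after $v=-3A/\eta$. Before that it was an ingoing ray from infinity with constant energy, which we take to be $e_1$.

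On the outgoing part, $Q=0$, $E=FP/2$ and $|F_v|\le C\epsilon$. By \eqref{eom}, $d\ln E/dr=2F_v/F^2$. At the chosen event, therefore,
\[
\ln\frac{e_1}{E}\le C\epsilon\int_0^{r_*}\frac{dr}{[(r-r_*)^2+\eta^2]^2}\le\frac{C\epsilon}{\eta^3}=C .
\]
Also $F\le C\eta^2$ there, so $P_1=2E/F\ge ce_1\eta^{-2}$. Let photon 2 be the ingoing radial ray through the same event. It has $P_2=0$ and $Q_2=2e_2$, and \eqref{cm} gives $E_{c.m.}^2=2e_2P_1$.
\end{proof}

\section{Conclusion}

In Vaidya collapse, the possibility of an unbounded collision energy is decided by the origin of the particles. Particles coming from outside obey the Schwarzschild bound \eqref{main}, whatever the accretion history and whether or not the singularity is naked. The reason is seen in \eqref{barrier}: the growth of the mass and the loss of Kodama energy both keep a particle below the critical Schwarzschild orbit.

Particles emitted by a naked singularity do give unbounded energies, and no conformal symmetry is needed for this. The divergence is located at the singularity, not at regular points of a conformal Killing horizon. For $M=\mu v^k$, $k>1$, it is faster than any of the power laws of the self-similar model.

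A regular black hole passes through an extremal configuration as it forms. This allows large exterior collision energies for particles from infinity, with the size set by the accretion rate: $E_{c.m.}$ is at most of order $\sqrt{e_1e_2}\,\epsilon^{-1/3}$, and photons attain this order.

All the results concern a single collision of test particles on geodesics. We have not included backreaction, and we have not determined the optimal constants in Theorem~\ref{t3}.

\end{document}
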